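\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Kk}{\mathsf{K}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal conditions on the switching laws for ODEs with semi-Markov switching}
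\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random switching between finitely many vector fields, with arbitrary laws for the holding times. Hurth and Strickler showed that Lie bracket conditions imply a Doeblin condition when each law has a density component bounded below on an interval. We determine exactly which laws have this property. For analytic vector fields and jump rates, it is necessary and sufficient that each law be spread out, i.e., have a non-singular convolution power. Such a law may be carried by a set of Hausdorff dimension zero. For rates that are only continuous, non-singular laws suffice, and no singular law does when it is used in all states. We deduce unique and exponential ergodicity, as well as absolute continuity of the invariant measure.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider finitely many vector fields $(F^i)_{i\in E}$ on $\R^d$ and the equation
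\[
\frac{dX_t}{dt}=F^{I_t}(X_t),
\]
driven by a random, piecewise constant signal $I$. Each visit of $I$ to a state $i$ lasts for a time with law $\mu^i$, measured on a clock which runs at speed $\lambda^i(X_t)$. Together with the age $\tau_t$ of the current visit, this gives a Markov process $Z=(X,\tau,I)$.

For exponential laws, Bakhtin and Hurth \cite{BH12} and Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ} proved that H\"ormander-type bracket conditions yield a Doeblin condition, and hence ergodicity. Laws with a positive density were treated in \cite{LLC}. The most general result we know of is due to Hurth and Strickler \cite[Theorem 2]{HS}. It requires the absolutely continuous part of each $\mu^i$ to have a density that is locally bounded below on an interval. The interval may lie anywhere if the fields are analytic, and has to start at $0$ otherwise. All these proofs push Lebesgue measure forward by a submersion, and so give nothing for singular laws.

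There is one evident obstruction. If the flows are translations, then $X$ is a sum of holding times, so some convolution power of $\mu^i$ must be non-singular. As in renewal theory, we then call $\mu^i$ \emph{spread out}. Our main result is that for analytic systems there is no other obstruction. Roughly, the picture is as follows.
\begin{enumerate}
\item For analytic rates, in particular in the classical semi-Markov case of constant rates, the bracket conditions imply the Doeblin conditions for all analytic vector fields \emph{if and only if} every $\mu^i$ is spread out.
\item For continuous rates, which is the generality of \cite{HS}, and a common law $\mu^i=\mu$, they do so \emph{if and only if} $\mu$ is non-singular.
\end{enumerate}
We also give versions for smooth vector fields, so that both cases of \cite[Theorem 2]{HS} are contained in our result. Finally, we remove the additional hypotheses under which absolute continuity of the invariant measure is obtained in \cite[Theorem 3]{HS}.

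The main difficulty is sufficiency in the first point. Two visits to a state are separated by other flows, so their durations do not add up, and convolution powers of $\mu^i$ never occur in the dynamics. We split the space locally into leaves, tangent to the long Lie brackets, and a quotient on which the fields generate a nilpotent algebra. A differencing inequality bounds averages of flows by averages of their iterated commutators. On the quotient, the deepest commutators depend only on sums of holding times. Along the leaves, they move points by \emph{products} of differences of holding times, and the sum-product phenomenon provides smoothing.

The use of Cauchy--Schwarz to produce commutators is related to the path swapping of Diaconis and Hough \cite{DH,Hough} and B\'enard and Breuillard \cite{BB} on nilpotent groups; we need a version for operator norms. Smoothing on Lie groups by sum-product methods goes back to Bourgain and Gamburd \cite{BG}, see also \cite{HdS}. The sum-product input used here is Bourgain's theorem on multiplicative convolutions \cite{Bou}, in the form proved by Orponen, de Saxc\'e and Shmerkin \cite{OSS}.

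Section~\ref{sec:setting} describes the process and Section~\ref{sec:results} states the results. Sections~\ref{sec:nonsing} and~\ref{sec:spread} prove sufficiency, Section~\ref{sec:sharp} proves necessity, and Section~\ref{sec:ac} deals with the invariant measure.

\section{Setting}\label{sec:setting}

We work under the standing assumptions of \cite{HS}. A \emph{system} consists of a finite set $E$ with at least two elements and of the following data:
\begin{itemize}
\item smooth, forward complete vector fields $F^i$ on $\R^d$, with flows $\varphi^i$;
\item probability measures $\mu^i$ on $(0,\infty)$;
\item continuous rates $\lambda^i:\R^d\to[\lambda_{\min},\lambda_{\max}]\subset(0,\infty)$;
\item irreducible stochastic matrices $Q(x)=(q_{i,j}(x))$ with zero diagonal, continuous in $x$.
\end{itemize}
Suppose that at time $T_{n-1}$ the signal enters state $i$ while $X$ is at $x$. One draws $H_n$ with law $\mu^i$, independently of the past, and defines the holding time $S_n=T_n-T_{n-1}$ by
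\begin{equation}\label{eq:clock}
\int_0^{S_n}\lambda^i(\varphi^i_u(x))\,du=H_n .
\end{equation}
At time $T_n$ the signal moves to $j$ with probability $q_{i,j}(X_{T_n})$, and $\tau$ is reset to $0$. If $Z_0=(x,s,i)$, the integral in \eqref{eq:clock} starts at $-s$ for $n=1$, and $H_1$ is conditioned to exceed $\int_{-s}^0\lambda^i(\varphi^i_u(x))\,du$. The state space $K=\bigcup_i K^i\times\{i\}$ consists of the points for which this integral is defined and the conditioning event has positive probability. The process $Z$ is strong Markov \cite[Proposition 3]{HS}.

We write $(P_t)$ for its semigroup, $R=\int_0^\infty e^{-t}P_t\,dt$ for the resolvent, and $\mathbf L$ for the product of Lebesgue and counting measure on $K$. A point is \emph{accessible} if, for each of its neighbourhoods $U$ and each starting point $z$, one has $P_t(z,U)>0$ for some $t$.

The \emph{weak bracket condition} holds at $x$ if the $F^i$ and their iterated brackets span $\R^d$ at $x$. The \emph{strong bracket condition} holds at $x$ if the fields $F^i-F^j$ and their iterated brackets with the $F^k$ do. We call $Q$ \emph{globally irreducible} if the directed graph formed by the pairs $(i,j)$ with $q_{i,j}(x)>0$ for all $x$ is strongly connected. Any constant $Q$ is of this kind.

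\section{Doeblin conditions, ergodicity and absolute continuity}\label{sec:results}

\subsection{Assumptions on the switching laws}

Let $\mu^{\rm ac}$ denote the absolutely continuous part of $\mu$. We say that $\mu$ is \emph{non-singular} if $\mu^{\rm ac}\ne0$, and \emph{spread out} if $\mu^{*m}$ is non-singular for some $m$. The following assumptions are alternatives, each imposed for all $i\in E$.

\begin{assumption}\label{A1}
$Q$ is globally irreducible, $F^i$ and $\lambda^i$ are analytic, and $\mu^i$ is spread out.
\end{assumption}
\begin{assumption}\label{A2}
$\lambda^i$ is smooth, and $0\in\supp\,((\mu^i)^{*m})^{\rm ac}$ for some $m$.
\end{assumption}
\begin{assumption}\label{A3}
$Q$ is globally irreducible, $F^i$ is analytic, and $\mu^i$ is non-singular.
\end{assumption}
\begin{assumption}\label{A4}
$0\in\supp\,(\mu^i)^{\rm ac}$.
\end{assumption}

The two hypotheses of \cite[Theorem 2]{HS} are special cases of Assumptions~\ref{A3} and~\ref{A4}. Examples 3 and 5 of \cite{HS} explain why analyticity and global irreducibility are needed when short holding times are forbidden.

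\begin{example}
Let $A\subset\mathbb N$ have lower density $0$ and upper density $1$. Let $B$ be $A$ or its complement with equal probabilities, and let $\mu$ be the law of $1+\sum_{n\in B}\epsilon_n2^{-n}$, where the $\epsilon_n$ are independent fair bits. The support of $\mu$ has Hausdorff dimension $0$, yet $\mu*\mu\ge\frac12\Leb|_{[2,3]}$, so $\mu$ is spread out. So is any law whose Fourier transform decays polynomially.
\end{example}

\subsection{Petite and small sets}

\begin{theorem}\label{thm:main}
Suppose that one of Assumptions~\ref{A1}--\ref{A4} holds. Let $x^*\in\R^d$ and $i\in E$.
\begin{enumerate}
\item Under the weak bracket condition at $x^*$, one can find a neighbourhood $U$ of $(x^*,0,i)$ in $K$, a nonempty open set $O\subset K^i$ and $c>0$ such that
\[
R(z,\cdot\times\{i\})\ge c\,\Leb(\cdot\cap O),\qquad z\in U .
\]
\item Under the strong bracket condition at $x^*$, the same holds with $P_T$ in place of $R$, for some $T>0$.
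\end{enumerate}
\end{theorem}

Say that a system has the \emph{bracket property} if both implications of Theorem~\ref{thm:main} hold for all $x^*$ and $i$. The conditions on the laws in Assumptions~\ref{A1} and~\ref{A3} are optimal in the following sense.

\begin{theorem}\label{thm:sharp}
Consider systems with analytic vector fields and globally irreducible $Q$.
\begin{enumerate}
\item Fix laws $(\mu^i)_{i\in E}$. All such systems with these laws and analytic rates have the bracket property if and only if every $\mu^i$ is spread out. The same is true for constant rates.
\item Fix a law $\mu$. All such systems with $\mu^i=\mu$ for every $i$ and continuous rates have the bracket property if and only if $\mu$ is non-singular.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\lambda^i\equiv1$, $\mu^i=\mu$ and $\tau_0=0$, then $T-\tau_T$ is one of the $T_n$, and $T_n$ has law $\mu^{*n}$. So for each \emph{individual} analytic, globally irreducible system of this type satisfying the strong bracket condition at $x^*$, the bound on $P_T$ holds if and only if $\mu$ is spread out. We do not claim that Assumption~\ref{A2} is necessary for smooth systems, and we do not characterise families of distinct laws in point 2.
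\end{remark}

When there is no nilpotent quotient, positive dimension is enough for the resolvent.

\begin{proposition}\label{prop:cantor}
Let $Q$ be globally irreducible and let $F^i,\lambda^i$ be analytic. Suppose that each $\mu^i$ dominates a nonzero measure $\nu^i$ with $\nu^i(J)\le C|J|^{\beta_0}$ for all intervals $J$, where $\beta_0>0$. If, for every $r$, the brackets of length at least $r$ of the fields $F^i/\lambda^i$ span $\R^d$ at $x^*$, then the bound on $R$ in Theorem~\ref{thm:main} holds.
\end{proposition}

This applies, for instance, to $F^1(x)=-x$ and $F^2(x)=1-x$ with unit rates and Cantor-distributed holding times.

\subsection{The invariant probability measure}

\begin{corollary}\label{cor}
Suppose that one of Assumptions~\ref{A1}--\ref{A4} holds.
\begin{enumerate}
\item If $(x^*,0,i)$ is accessible and the weak bracket condition holds at $x^*$, then $Z$ has at most one invariant probability measure, and this measure is absolutely continuous with respect to $\mathbf L$.
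\item Let $\mathcal M$ be compact and forward invariant for all the flows, and restrict $Z$ to $K_{\mathcal M}=\{(x,s,i)\in K: x,\varphi^i_{-s}(x)\in\mathcal M\}$. Suppose that the $\mu^i$ have no atoms and have exponential tails. If $(x^*,0,i)$ is accessible in $K_{\mathcal M}$ and the strong bracket condition holds at $x^*$, then there is a unique invariant probability measure $\pi$, and for some $c,\gamma>0$,
\[
\|P_t(z,\cdot)-\pi\|_{TV}\le c\,(1+f(z))\,e^{-\gamma t},\qquad z\in K_{\mathcal M},\ t\ge0,
\]
with $f$ the Lyapunov function of \cite[Proposition 7]{HS}.
\end{enumerate}
\end{corollary}

In \cite[Theorem 3]{HS}, absolute continuity requires in addition $C^1$ rates and continuous, piecewise $C^1$ distribution functions.

\section{Proof of Theorem~\ref{thm:main}: reductions and non-singular laws}\label{sec:nonsing}

\subsection{Notation and reductions}

We speak of the \emph{analytic case} under Assumption~\ref{A1} or~\ref{A3}, and of the \emph{smooth case} otherwise. Fix $z^*=(x^*,0,i)$. Choose a periodic sequence $(i_k)_{k\ge1}$, of period $p$, which starts at $i$, visits every state, and satisfies $q_{i_k,i_{k+1}}>0$. We require positivity everywhere in the analytic case. In the smooth case we require it on a small neighbourhood of $x^*$, in which all our trajectories will stay. Let $\Ec_n$ be the event that $I_{T_k}=i_{k+1}$ for $1\le k\le n$.

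The two points of the theorem are proved together, by setting
\[
\begin{array}{lllll}
D=d,& y^*=x^*,& \xi_n=X_{T_n},& \hat F^j=F^j&\text{for point 1},\\
D=d+1,& y^*=(x^*,0),& \xi_n=(X_{T_n},T_n),& \hat F^j=(F^j,1)&\text{for point 2}.
\end{array}
\]
Let $Y^j=\hat F^j/\lambda^j$ under Assumptions~\ref{A1} and~\ref{A2}, and $Y^j=\hat F^j$ under Assumptions~\ref{A3} and~\ref{A4}. For a word $w=(j_1,\dots,j_l)$ of length $|w|=l$, put
\[
Y_w=[Y^{j_l},[\dots,[Y^{j_2},Y^{j_1}]]].
\]
The $Y_w$ span $\R^D$ at $y^*$. Indeed, the bracket condition gives this for the $\hat F^j$, and multiplying the generators by positive smooth functions does not change the span.

Let $\eta^j$ be the flow of $Y^j$. For $s\in[0,\infty)^n$ define
\[
\Phi_s=\eta^{i_n}_{s_n}\circ\dots\circ\eta^{i_1}_{s_1},\qquad
V_k^s=(\eta^{i_1}_{s_1})^*\cdots(\eta^{i_{k-1}}_{s_{k-1}})^*\,Y^{i_k},
\]
where $*$ denotes pull-back. Then $\partial_{s_k}\Phi_s(y)=D\Phi_s(y)V_k^s(y)$. We write $\PP_y$ for the law of the process started in state $i$ with age $0$ and $\xi_0=y$. On $\Ec_n$ we have $\xi_n=\Phi_s(y)$, with $s=(H_k)_{k\le n}$ under Assumptions~\ref{A1} and~\ref{A2}, and $s=(S_k)_{k\le n}$ under the other two.

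Call $y_0$ \emph{reachable} if, for some multiple $n_0$ of $p$, it is the value of $\xi_{n_0}$ obtained from $z^*$ along $(i_k)$ with some positive values $H_k=h_k\in\supp\mu^{i_k}$.

\begin{lemma}\label{lem:reduction}
To prove Theorem~\ref{thm:main}, it suffices to find a reachable point $y_0$, a multiple $n$ of $p$, a nonempty open set $W\subset\R^D$ and $c,C>0$ such that, for all $y$ near $y_0$,
\begin{equation}\label{eq:goal}
\PP_y\bigl(\xi_n\in\cdot\,,\ \Ec_n,\ \max_{k\le n}H_k\le C\bigr)\ge c\,\Leb(\cdot\cap W).
\end{equation}
\end{lemma}

\begin{proof}
On $\Ec_{n_0}$, the point $\xi_{n_0}$ is a continuous function of $(Z_0,H_1,\dots,H_{n_0})$ near $(z^*,h)$. The threshold which $H_1$ is conditioned to exceed tends to $0$ as $Z_0\to z^*$. So from $z$ near $z^*$, a given neighbourhood of $y_0$ is reached in $n_0$ steps, with bounded $H_k$, with probability bounded below. Hence \eqref{eq:goal} also holds from such $z$, with $n_0+n$ steps and other constants.

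Take $\varepsilon$ so small that a visit to $i$ lasts longer than $\varepsilon$ with probability at least $\frac12$. For point 1, let $W'$ be a ball in $W$. For point 2, decrease $\varepsilon$ and choose a ball $W'$ and $T$ with $W'\times(T-\varepsilon,T)\subset W$. Then $R(z,A\times\{i\})$, respectively $P_T(z,A\times\{i\})$, is at least
\[
c'\int_{W'}\int_0^\varepsilon\one_A(\varphi^i_u(x),u)\,du\,dx .
\]
The map $(x,u)\mapsto(\varphi^i_u(x),u)$ is a diffeomorphism from $W'\times(0,\varepsilon)$ onto an open subset of $K^i$, with bounded Jacobian.
\end{proof}

A smooth function is \emph{flat} at a point if its Taylor series vanishes there.

\begin{lemma}\label{lem:generic}
Let $f$ be smooth near $[0,\infty)^n$ and not flat at $0$. There is $\delta>0$ such that $\{f=0\}\cap(0,\delta)^n$ is null for every product of non-atomic $\sigma$-finite measures. If $f$ is analytic, one can take $\delta=\infty$.
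\end{lemma}

\begin{proof}
Choose $\delta$ so that $f$ is nowhere flat on $(0,\delta)^n$. Its zeros there lie in the countably many sets $\{\partial^\alpha f=0,\ \partial_k\partial^\alpha f\ne0\}$. Such a set meets each line parallel to the $k$-th axis in a countable set, and Fubini's theorem applies.
\end{proof}

The next fact is of a standard kind, compare \cite{CNSW}.

\begin{lemma}\label{lem:minor}
For some multiple $n$ of $p$, some minor of order $D$ of $(V_1^s(y^*),\dots,V_n^s(y^*))$ is not flat at $s=0$.
\end{lemma}

\begin{proof}
Suppose that a wedge product $\omega(s)$ of $j<D$ of the vectors $V_k^s(y^*)$, $k\le n$, is not flat at $0$. For $j=0$ take $\omega=1$. Suitable vectors $(\Phi_s^*Y_w)(y^*)$ form a basis depending smoothly on small $s\in\R^n$. Hence $\omega(s)\wedge(\Phi_s^*Y_w)(y^*)$ is not flat for some $w=(j_1,\dots,j_l)$. Choose $n<k_l<\dots<k_1$ with $i_{k_a}=j_a$. The last product is the mixed derivative of $\omega\wedge V_{k_1}^s(y^*)$ in $s_{k_2},\dots,s_{k_l}$, taken at $s_{n+1}=s_{n+2}=\dots=0$. So $\omega\wedge V_{k_1}^s(y^*)$ is not flat, and we conclude by induction on $j$.
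\end{proof}

Call a finite kernel $\Kk$ on $\R^D$ \emph{tame} if it is carried by a compact subset of $\R^D\times\R^D$, and the measures $\Kk(y,\cdot)$ are weakly continuous in $y$ and have densities bounded in $L^2$. A \emph{transpose} of $\Kk$ is a kernel $\Kk^\top$ with $dx\,\Kk(x,dy)=dy\,\Kk^\top(y,dx)$.

\begin{lemma}\label{lem:kernels}
Suppose that $\Kk_1,\Kk_3$ are tame, that $\Kk_2,\Kk_4$ have tame transposes, and that $\Kk=\Kk_1\Kk_2\Kk_3\Kk_4$ satisfies $\Kk(y_0,\cdot)\neq0$. Then $\Kk(y,\cdot)\ge c\,\Leb(\cdot\cap W)$ for some $c>0$, some nonempty open $W$ and all $y$ near $y_0$.
\end{lemma}

\begin{proof}
The densities of a tame kernel are weakly continuous in $L^2$. Thus $\Kk_1\Kk_2$ has the density $g(x,y)=\langle \Kk_1(x,\cdot),\Kk_2^\top(y,\cdot)\rangle_{L^2}$, which is bounded, compactly supported and separately continuous. The same is true of the density $g'$ of $\Kk_3\Kk_4$. By dominated convergence, the density $\int g(x,u)g'(u,y)\,du$ of $\Kk$ is jointly continuous. It is positive at some point $(y_0,y_1)$.
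\end{proof}

\subsection{Proof under Assumptions~\ref{A3} and~\ref{A4}}

Take $n$ from Lemma~\ref{lem:minor}, and split $s\in\R^{5n}$ into groups $s^{(0)},\dots,s^{(4)}$ of $n$ times. For each group, some minor of order $D$ of the corresponding vectors $V_k^s(y^*)$ is not flat at $0$, as one sees by setting the earlier groups to zero. Let $\delta$ be given by Lemma~\ref{lem:generic} for these minors. Choose bounded Borel sets $A_j\subset\supp\mu^j\cap(0,\lambda_{\min}\delta)$ of positive Lebesgue measure on which $\mu^j\ge c\,\Leb$.

Let $\gamma_k(y,s)$ be the integral in \eqref{eq:clock} along the $k$-th piece of the trajectory from $y$ with holding times $s$. It depends only on $y,s_1,\dots,s_k$, and $\partial_{s_k}\gamma_k\in[\lambda_{\min},\lambda_{\max}]$. For $y$ in a compact set, the law of the holding times, on the event that the states follow $(i_k)$, therefore dominates a fixed multiple of $g(y,s)\,ds$, where
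\[
g(y,s)=\prod_k\one_{A_{i_k}}(\gamma_k(y,s)).
\]
The set $\{s\in(0,\delta)^{5n}:g(y^*,s)=1\}$ has positive measure, and the five minors are nonzero almost everywhere on it. By Fubini's theorem, it contains a point $t$ with nonzero minors such that, for $y_0=\Phi_{t^{(0)}}(y^*)$, the function $g(y_0,\cdot)$ has positive integral over every neighbourhood of $(t^{(1)},\dots,t^{(4)})$. The point $y_0$ is reachable.

For $l=1,\dots,4$ put $y_l=\Phi_{t^{(l)}}(y_{l-1})$ and
\[
\Kk_l(y,\cdot)=\int_{\R^n}\chi_l(y,s)\,g(y,s)\,\delta_{\Phi_s(y)}\,ds .
\]
Here $0\le\chi_l\le1$ is a continuous cutoff, equal to $1$ near $(y_{l-1},t^{(l)})$, on whose small support the $V_k^s(y)$ span $\R^D$. Since $s\mapsto\Phi_s(y)$ is a submersion there, the $\Kk_l(y,\cdot)$ have uniformly bounded densities. Approximate $\one_{A_j}$ in $L^1$ by continuous functions. As $\partial_{s_k}\gamma_k\ge\lambda_{\min}$, this approximates $\chi_lg(y,\cdot)$ in $L^1(ds)$, uniformly in $y$. So $\Kk_l$ is weakly continuous, hence tame.

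A transpose is given by
\[
\Kk_l^\top(y,\cdot)=\int(\chi_lg)(\Phi_s^{-1}(y),s)\,|\det D\Phi_s^{-1}(y)|\,\delta_{\Phi_s^{-1}(y)}\,ds ,
\]
and it is tame for the same reasons. Indeed, $\partial_{s_k}\Phi_s^{-1}(y)=-V_k^s(\Phi_s^{-1}(y))$. Moreover, $\gamma_k(\Phi_s^{-1}(y),s)$ is an integral of $\lambda^{i_k}$ over a backward orbit of duration $s_k$ from a point independent of $s_k$, so its derivative in $s_k$ is again at least $\lambda_{\min}$. Lemma~\ref{lem:kernels} gives \eqref{eq:goal}. \qed

\section{Proof of Theorem~\ref{thm:main}: spread-out laws}\label{sec:spread}

We now grant Assumption~\ref{A1} or~\ref{A2}. Let $\nu^j$ be the restriction to $(0,\delta)$ of the non-atomic part of $\mu^j$, where $\delta=\infty$ in the analytic case and $\delta>0$ is chosen later in the smooth case. There is an integer $m$, \emph{independent of $\delta$}, such that all $(\nu^j)^{*m}$ are non-singular. Indeed, atoms contribute only translations to the right to a convolution power, and non-singularity persists under further convolutions.

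\subsection{A good starting point}\label{ssec:good}

For an integer $r\ge1$ define
\begin{equation}\label{eq:param}
k_0=\max(r,2m+1),\quad a=\frac1{32mk_0},\quad b=\frac a{32m(D+1)},\quad M(r)=\lceil1/b\rceil+D .
\end{equation}
Put $r_0=1$ and $r_{j+1}=M(r_j)>r_j$. Fix $L\ge r_{D+1}+D+1$ such that $(Y_w)_{|w|\le L}$ spans $\R^D$ at $y^*$. Call $y_0$ \emph{good} if this family spans at $y_0$ and each of its subfamilies has constant rank near $y_0$.

\begin{lemma}
There is a reachable good point.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minor}, the points $\Phi_s(y^*)$ with $s$ positive and arbitrarily small cover a nonempty open set.

In the analytic case, let $f$ be the product of all minors of $(Y_w)_{|w|\le L}$ that are not identically zero. Points where $f\ne0$ are good. The analytic function $s\mapsto f(\Phi_s(y^*))$ is not identically zero, so by Lemma~\ref{lem:generic} it is nonzero for $\bigotimes_k\nu^{i_k}$-almost every $s$.

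In the smooth case, good points form an open set which is dense near $y^*$, since ranks are lower semicontinuous. So some $\Phi_s(y^*)$ with $s$ small is good, and it suffices to approximate it by reachable points. Each $\supp\mu^j$ accumulates at $0$. To approximate a factor $\eta^j_u$, take a small $h>0$ in $\supp\mu^j$ and run through $\lfloor u/h\rfloor$ periods. In each period use the value $h$ at one visit to $j$, and values below $h^2$ at all other visits. By Gronwall's lemma the error is $O(h)$.
\end{proof}

Fix a reachable good point $y_0$. We claim that near $y_0$, for $|w|\le r_{D+1}$ and any word $w'$,
\begin{equation}\label{eq:connector}
Y_{ww'}\in\operatorname{span}\{Y_{ww''}:|w''|\le D\}.
\end{equation}
The distributions $\operatorname{span}\{Y_{ww''}:|w''|\le j\}$, $0\le j\le D+1$, are nested and have constant rank, so two consecutive ones coincide. The sections of that distribution are stable under bracketing with every $Y^i$, which proves \eqref{eq:connector}.

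Thus, for $r\le r_{D+1}$, the distribution $\Dc_r=\operatorname{span}\{Y_w:|w|\ge r\}$ has constant rank near $y_0$. It is involutive and invariant under the $Y^i$, and it decreases with $r$. Hence some $r\in\{r_0,\dots,r_D\}$ satisfies
\begin{equation}\label{eq:plateau}
\Dc_r(y_0)=\Dc_{M(r)}(y_0).
\end{equation}
We fix this $r$, and with it $k_0,a,b$ and $M=M(r)$.

By the Frobenius theorem, there are coordinates $y=(y',y'')\in\R^{D'}\times\R^{D''}$ near $y_0$ in which $\Dc_r=\{0\}\times\R^{D''}$. Either factor may be trivial. By invariance of $\Dc_r$, the $Y^j$ project to vector fields $\bar Y^j$ in the variable $y'$. Their brackets of length $r$ vanish, so they generate a finite-dimensional nilpotent Lie algebra $\g$, which spans $\R^{D'}$. The corresponding simply connected group $G$ acts locally on the right on $y'$, and its orbit maps are submersions.

On a fixed neighbourhood of $y_0$, and for small $t$, the field $V_k^t$ projects to
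\begin{equation}\label{eq:proj}
e^{t_1\operatorname{ad}\bar Y^{i_1}}\cdots e^{t_{k-1}\operatorname{ad}\bar Y^{i_{k-1}}}\bar Y^{i_k}\ \in\ \bar Y^{i_k}+[\g,\g].
\end{equation}
In the analytic case this holds for all $t\in[0,\infty)^n$, because at each fixed point both the $y'$-component of $V_k^t$ and the expression \eqref{eq:proj} are analytic in $t$.

\subsection{Blocks of holding times}\label{ssec:blocks}

\begin{lemma}\label{lem:kappa}
Let $\nu$ be a sub-probability measure on $\R$ with $\nu^{*m}$ non-singular. There is a bounded Borel set $\Omega\subset\R^m$ such that $\kappa=\nu^{\otimes m}|_\Omega$ is nonzero and
\begin{enumerate}
\item[(a)] the image of $\kappa$ under $s\mapsto s_1+\dots+s_m$ has a bounded density;
\item[(b)] $\nu^{\otimes m}(\Delta)\le C\operatorname{side}(\Delta)$ for every dyadic cube $\Delta$ meeting $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a set $A$ with $\nu^{*m}(A)>0$ on which $\nu^{*m}$ has a bounded density, and let $\kappa_0$ be the restriction of $\nu^{\otimes m}$ to $\{\sum s_l\in A\}$. Then $\kappa_0$ satisfies (a), so $\kappa_0(\Delta)\le C\operatorname{side}(\Delta)$. By martingale convergence, $\kappa_0(\Delta)/\nu^{\otimes m}(\Delta)\to1$ as $\Delta$ shrinks to $s$, for $\kappa_0$-almost every $s$. Thus $\sup_{\Delta\ni s}\nu^{\otimes m}(\Delta)/\operatorname{side}(\Delta)$ is finite $\kappa_0$-almost everywhere. Restrict $\kappa_0$ to a bounded set of positive measure on which this supremum is bounded.
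\end{proof}

Let $\kappa^j$ be obtained from $\nu^j$ in this way. Divide the indices $k\ge1$ into consecutive \emph{blocks} of length $mp$. In a block, select for each $j\in E$ a set of $m$ indices with $i_k=j$, and equip these coordinates with $\kappa^j$. Equip each remaining coordinate with $\nu^{i_k}$. The product $\sigma$ of these measures is nonzero and dominated by $\bigotimes_k\nu^{i_k}$.

We shall use $4n_1$ blocks, hence $n=4n_1mp$ indices, with $n_1$ given by Proposition~\ref{prop:L2} below. Once $n$ is fixed, choose $\delta$ in the smooth case so small that \eqref{eq:proj} holds on $(0,\delta)^n$ and that Lemma~\ref{lem:generic} applies to the finitely many minors implicit in the next condition. In both cases, that lemma provides $t\in(0,\delta)^n\cap\supp\sigma^{\otimes4n_1}$ with the following property.
\begin{itemize}
\item[($*$)] If a family of iterated brackets of length at most $M$ of $V_1^s,\dots,V_n^s$ is linearly independent at $y_0$ for $s=0$, then it is so for $s=t$.
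\end{itemize}
Note that $V_k^0=Y^{i_k}$. Write $V_k=V_k^t$. Cut these fields off outside a neighbourhood of $y_0$ in our chart, so that their flows $\psi^k$ are compactly supported diffeomorphisms of $\R^{D'}\times\R^{D''}$. Near $y_0$ and for small $u$,
\begin{equation}\label{eq:pullback}
\Phi_{t+u}=\Phi_t\circ\psi^n_{u_n}\circ\dots\circ\psi^1_{u_1}.
\end{equation}
From now on $t+u$ is random. Its law is the normalised restriction of $\sigma^{\otimes4n_1}$ to a small cube centred at $t$. This restriction preserves the product structure and properties (a) and (b).

\begin{proposition}\label{prop:L2}
There is $n_1$, depending only on $m,D,r$ and $G$, with the following property. Let $\Psi$ be the composition of the $\psi^k_{u_k}$ over $n_1$ consecutive blocks. There is a neighbourhood of $y_0$ such that, for every sufficiently small cube, the laws of $\Psi(y)$ and $\Psi^{-1}(y)$ have densities bounded in $L^2$, uniformly for $y$ in this neighbourhood.
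\end{proposition}

Theorem~\ref{thm:main} follows from this. Let $\Psi_1,\dots,\Psi_4$ correspond to the four successive groups of $n_1$ blocks. Let $\Kk_l(y,\cdot)$ be the law of $\Psi_l(y)$ multiplied by $\chi_0(y)$, where $\chi_0$ is a continuous cutoff with small support, equal to $1$ near $y_0$. For a small cube, $\Kk_l$ is tame, and so is its transpose
\[
\Kk_l^\top(y,\cdot)=\EE\bigl[\chi_0(\Psi_l^{-1}(y))\,|\det D\Psi_l^{-1}(y)|\,\delta_{\Psi_l^{-1}(y)}\bigr].
\]
Also, $\Kk_1\Kk_2\Kk_3\Kk_4(y_0,\cdot)$ has mass $1$. For $y$ near $y_0$, the law of $(H_k)_{k\le n}$ on $\Ec_n$ dominates a fixed multiple of the law of $t+u$. Since $\Phi_t$ is a diffeomorphism onto its image, Lemma~\ref{lem:kernels} and \eqref{eq:pullback} give \eqref{eq:goal}.

The rest of this section proves Proposition~\ref{prop:L2}.

\subsection{A differencing inequality and the nilpotent quotient}

\begin{lemma}\label{lem:diff}
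Let $\Uc$ be a unitary representation of a group and let $l\ge2$. Let $(g_k,\alpha_k)$, $1\le k\le l$, be independent random pairs, each made of a group element and a number in $[0,1]$, and put $W_k=\EE[\alpha_k\Uc(g_k)]$. With independent copies $g_k'$ of the $g_k$, define
\[
h_l=g_l'^{-1}g_l,\qquad h_k=(g_k'^{-1}h_{k+1}g_k')^{-1}(g_k^{-1}h_{k+1}g_k)\quad(k<l).
\]
Then $\|W_l\cdots W_1f\|^{2^l}\le\EE\langle\Uc(h_1)f,f\rangle$ whenever $\|f\|\le1$.
\end{lemma}

\begin{proof}
Put $f_0=f$ and $f_k=W_kf_{k-1}$, so that $\|f_k\|\le1$. For $k<l$ let $C_k=\EE[\Uc(g_k^{-1}h_{k+1}g_k)\mid h_{k+1}]$. The operators
\[
A_l=W_l^*W_l=\EE[\alpha_l\alpha_l'\Uc(h_l)],\qquad A_k=\EE[C_k^*C_k]=\EE\,\Uc(h_k)\quad(k<l)
\]
are positive semidefinite, so their quadratic forms are convex. By the inequalities of Jensen and Cauchy--Schwarz, for $k<l$,
\begin{align*}
\langle A_{k+1}f_k,f_k\rangle&\le\EE\langle A_{k+1}\Uc(g_k)f_{k-1},\Uc(g_k)f_{k-1}\rangle\\
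&\le\EE|\langle C_kf_{k-1},f_{k-1}\rangle|\le\langle A_kf_{k-1},f_{k-1}\rangle^{1/2}.
\end{align*}
Iterate, starting from $\|f_l\|^2=\langle A_lf_{l-1},f_{l-1}\rangle$.
\end{proof}

\begin{lemma}\label{lem:nil}
Let $G$ be a simply connected nilpotent Lie group. Consider compactly supported probability measures on $G$ whose images in $G/[G,G]$ have bounded densities. There is $n(G)$ such that any convolution of $n(G)$ such measures has a density in $L^2(G)$.
\end{lemma}

\begin{proof}
We use induction on the step $l$, the abelian case being clear. Let $l\ge2$ and let $\mathfrak z$ be the last nonzero term of the lower central series of $\g$. In exponential coordinates, $G$ is the product of $G'=G/\exp\mathfrak z$ and $\mathfrak z$, and $\exp\mathfrak z$ acts by translating the second variable. For dyadic $\Lambda\ge1$, let $L^2_\Lambda\subset L^2(G)$ consist of the functions whose Fourier transform in that variable is supported in $\Lambda\le1+|\zeta|<2\Lambda$. This space is invariant under left translations, because $\mathfrak z$ is central.

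By induction, a convolution $\theta$ of $n(G')$ of our measures has an image in $G'$ with an $L^2$ density. This density bounds the partial Fourier transform of $\theta$. So $\theta=\sum_\Lambda f_\Lambda$ with $f_\Lambda\in L^2_\Lambda$ and $\|f_\Lambda\|_2\le C\Lambda^{\dim\mathfrak z/2}$. It is therefore enough to show that convolution with $l$ of our measures has norm $O(\Lambda^{-\varepsilon})$ on $L^2_\Lambda$, with $\varepsilon>0$ depending only on $l$. Repeating this a bounded number of times makes the series converge in $L^2$.

Apply Lemma~\ref{lem:diff} to the left regular representation, with $\alpha_k=1$. Let $x_k\in\g/[\g,\g]$ be the class of $\log g_k-\log g_k'$. The $x_k$ are independent and have bounded, compactly supported densities. By the Baker--Campbell--Hausdorff formula, $\log h_k=\pm[x_k,[\dots,x_l]]$ modulo longer brackets, and for $k=1$ there is no remainder. By Plancherel's theorem, we have to bound
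\[
\EE\exp\bigl(\ii\langle\zeta,[x_1,[\dots,x_l]]\rangle\bigr).
\]
The phase is a multilinear form with a coefficient of size at least $c|\zeta|$, since these brackets span $\mathfrak z$. Fix everything except the coordinate of $x_1$ and the coordinate of $x_2$ that occur in this monomial. By Plancherel's theorem, the integral over these two is $O(|\omega|^{-1/2})$, where $\omega$ is the coefficient of their product. Now $\omega$ is a polynomial of degree $l-2$ in $x_3,\dots,x_l$ with a coefficient of size at least $c|\zeta|$. The usual sublevel set estimate gives $\PP(|\omega|\le|\zeta|^{1/2})=O(|\zeta|^{-1/(2l)})$. So the expectation is $O(|\zeta|^{-1/(2l)})$.
\end{proof}

\subsection{Smoothing along the leaves}

Put $\beta=1/(2m)$. We use the following form of the main theorem of \cite{OSS}. That theorem assumes $\beta$-energies at scale $1/|\omega|$ bounded by a small power of $|\omega|$; under the hypothesis below they are $O(\log|\omega|)$.

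\begin{theorem}[\cite{Bou,OSS}]\label{thm:OSS}
Let $k\beta>1$. There are $C,\varepsilon_0>0$, depending only on $k$ and $\beta$, with the following property. If $|\omega|\ge2$ and $x_1,\dots,x_k$ are independent random variables in $[-1,1]$ with $\PP(x_j\in J)\le4|J|^\beta$ for all intervals $J$ of length at least $1/|\omega|$, then
\[
|\EE\, e^{\ii\omega x_1\cdots x_k}|\le C|\omega|^{-\varepsilon_0}.
\]
\end{theorem}

A spread-out law may have dimension zero, so non-concentrated pieces have to be extracted separately at each scale.

\begin{lemma}\label{lem:slice}
Let $\kappa=\nu^{\otimes m}|_\Omega$, with $\Omega$ bounded, satisfy (b). For all small $\rho>0$, $\kappa$ is the sum of a measure of mass at most $m\rho$ and a mixture, of total weight at most $m$, of measures $\alpha\theta$. Here $\alpha$ is a function with values in $[0,1]$, and $\theta$ is a probability measure on an axis-parallel segment $J_0$ such that
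\[
\rho^{8m}\le|J_0|\le\rho,\qquad\theta(J)\le4(|J|/|J_0|)^\beta\quad\text{for all segments $J$ with }|J|\ge\rho|J_0| .
\]
\end{lemma}

\begin{proof}
Let $\ell\in[\rho^{8m},2\rho^{8m})$ be dyadic. Call a dyadic interval of length $\ell$ \emph{light} if its $\nu$-measure is at most $(C\ell)^{2\beta}$. By (b), every point of $\Omega$ has a coordinate in a light interval. Split $\Omega$ according to the first such coordinate. Each of the $m$ resulting parts of $\kappa$ has density at most $1$ with respect to the product of $\nu'$, in that coordinate, with $\nu^{\otimes(m-1)}$. Here $\nu'$ is the restriction of $\nu$ to the light intervals in a fixed bounded set. It remains to decompose $\nu'$.

If $\nu'$ has mass at least $\rho$, choose a dyadic interval $J_0$ with $\ell\le|J_0|\le\rho$ which maximises $\nu'(J_0)|J_0|^{-\beta}$. Covering by $O(1/\rho)$ intervals gives a lower bound, and lightness gives an upper bound:
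\[
c\rho^2\le\nu'(J_0)|J_0|^{-\beta}\le C'\frac{|J_0|}\ell\,\ell^{\beta}\le C''\frac{|J_0|}\ell\,\rho^4 .
\]
Hence $\rho|J_0|\ge\ell$ for small $\rho$. By maximality, $\theta=\nu'|_{J_0}/\nu'(J_0)$ satisfies $\theta(J)\le(|J|/|J_0|)^\beta$ for dyadic $J$ of length at least $\ell$. This gives the stated bound for all intervals. Remove $\nu'|_{J_0}$ from $\nu'$ and repeat. After finitely many steps the remaining mass is less than $\rho$.
\end{proof}

Let $\Hc^s=L^2(\R^{D'};H^s(\R^{D''}))$, which measures regularity in $y''$ only. A \emph{stage} consists of $M$ consecutive blocks. Let $\Theta$ be the composition of the $\psi^k_{u_k}$ over a stage. Let $0\le\chi\le1$ be a smooth cutoff equal to $1$ near $y_0$, and put $\Tc f=\EE\,\Theta_*(\chi f)$, where $\Theta_*$ is the push-forward of densities.

\begin{lemma}\label{lem:leaf}
Let $D''\ge1$. There is $\varepsilon>0$, depending only on $m,D,r$, such that $\Tc:\Hc^{-\varepsilon}\to L^2$ is bounded whenever $\supp\chi$ and the cube are small enough.
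\end{lemma}

\begin{proof}
Let $\zeta$ be the frequency dual to $y''$. Partition $\R^{D''}$ into finitely many narrow cones. By summation over cones and dyadic annuli, it suffices to show that $\|\Tc f\|_2=O(\Lambda^{-2\varepsilon})$ when $\Lambda$ is large, $\|f\|_2\le1$, and the frequencies of $f$ lie in one cone and satisfy $\Lambda\le|\zeta|\le2\Lambda$. Implied constants may depend on all the data, but not on $\Lambda$ or $f$.

\smallskip\noindent\emph{Step 1: slicing.} Number the blocks of the stage $1,\dots,M$, from the last to the first. Call the blocks $1,\dots,k_0$ \emph{inner} and the others \emph{outer}. Apply Lemma~\ref{lem:slice} to every $\kappa^j$ in every block, with $\rho=\Lambda^{-a}$ in the inner blocks and $\rho=\Lambda^{-b}$ in the outer ones. The remainders contribute $O(\Lambda^{-b})$ to $\|\Tc f\|_2$.

By the triangle inequality, it suffices to give a uniform bound for each term of the resulting mixture. In such a term all times are frozen, except for one \emph{active} time for each block $q$ and each state $j$. The active times carry a product of measures $\alpha\theta$, on intervals of lengths $\Lambda^{-\gamma(q,j)}$, where
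\[
\gamma(q,j)\in[a,8ma]\quad(q\le k_0),\qquad\gamma(q,j)\in[b,8mb]\quad(q>k_0).
\]

\smallskip\noindent\emph{Step 2: choice of a bracket.} Give a word $w=(j_1,\dots,j_l)$ with $l\le M$ the weight $\sum_q\gamma(q,j_q)$. Call it \emph{tuned} if its weight lies in $[1-a/2,1-a/4]$. By \eqref{eq:param}, the first $k_0$ letters weigh at most $\frac14$, so tuned words have length greater than $k_0\ge r$.

Take any word of length at least $M$. Its shortest prefix of weight at least $1-a/2$ has length at most $\lceil1/b\rceil$ and weight at most $1-a/2+8mb$. Since $8mb(D+1)=a/4$, all extensions of this prefix by at most $D$ letters are tuned. By \eqref{eq:connector} and \eqref{eq:plateau}, the vectors $Y_w(y_0)$ with $w$ tuned therefore span $\R^{D''}$.

Let $V_w$ be obtained from $Y_w$ by replacing its $q$-th letter with the field $V_k$ at the active index of $(q,j_q)$. For tuned $w$, the field $V_w$ has no $y'$-component near $y_0$, by \eqref{eq:proj}. By ($*$), these fields span $\R^{D''}$ at $y_0$. Only finitely many such families can occur as $\Lambda$ and the term of the mixture vary. So if the cones were chosen narrow enough, there is a tuned word $w$ with
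\begin{equation}\label{eq:transv}
|\langle\zeta,V_w(y_0)\rangle|\ge c|\zeta|
\end{equation}
on a slightly larger cone, with $c>0$ uniform. We freeze the active times not used by $w$ as well.

\smallskip\noindent\emph{Step 3: differencing.} There remain $l=|w|$ variables. List them chronologically and measure each from the left end of its interval, as $v_k\in[0,\rho_k]$, $1\le k\le l$. The last $k_0$ of them are inner. Since $w$ is tuned,
\[
\Gamma:=\Lambda\rho_1\cdots\rho_l\in[\Lambda^{a/4},\Lambda^{a/2}].
\]
As in \eqref{eq:pullback}, $\Theta=\Theta_0\circ g_l\circ\dots\circ g_1$, where $\Theta_0$ is the value at $v=0$ and $g_k$ is the time-$v_k$ flow of a field $\tilde V_k$. These fields are pull-backs of those in $V_w$ by compositions of the flows $\psi$ at small fixed times. Near $y_0$ they project to elements of $\g$, and $[\tilde V_1,[\dots,\tilde V_l]]$ is close to $V_w$ when the cube is small.

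Let $\Uc(g)f=|\det Dg^{-1}|^{1/2}f\circ g^{-1}$, which is a unitary representation on $L^2(\R^D)$. For $g=g_l\circ\dots\circ g_1$ the Jacobian is $1+O(\Lambda^{-b})$, so $\|g_*-\Uc(g)\|=O(\Lambda^{-b})$. By Lemma~\ref{lem:diff}, it now suffices to prove
\begin{equation}\label{eq:target}
\EE\langle\Uc(h_1)\chi f,\chi f\rangle=O(\Lambda^{-\varepsilon_1})
\end{equation}
with $\varepsilon_1=\varepsilon_1(m,D,r)>0$; one can then take $2\varepsilon=\min(b,2^{-M}\varepsilon_1)$. The weights $\alpha$ have disappeared in \eqref{eq:target}, and $v_k,v_k'$ are independent with law $\theta_k$.

The map $h_1$ depends smoothly on $(v,v')$ and is the identity as soon as $v_k=v_k'$ for one $k$. By Hadamard's lemma,
\[
h_1(y)=y+\varpi\,B(v,v',y),\qquad\varpi=\prod_{k=1}^l(v_k-v_k'),
\]
where $B$ is smooth, with bounds uniform in the frozen times. Moreover,
\[
B(0,0,\cdot)=[\tilde V_1,[\dots,\tilde V_l]].
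\]
To see this, suppose that $h_{k+1}=\mathrm{id}+\varpi'B'$. Then $h_k=\mathrm{id}+\varpi'(g_k^*B'-g_k'^*B')+O(\varpi'^2)$. Divide the displacement by $\varpi'(v_k-v_k')$, and let first the variables of index greater than $k$, then $v_k$ and $v_k'$, tend to $0$. The limit is $[\tilde V_k,B'(0,0,\cdot)]$, and the formula follows by induction.

Near $y_0$, the map $h_1$ acts on $y'$ through an element of the $l$-th term of the lower central series of $G$. This term is trivial because $l\ge r$. So $B$ takes values in $\R^{D''}$ there. By \eqref{eq:transv}, if $\supp\chi$ and the cube are small, then $|\langle\zeta,B\rangle|\ge c|\zeta|/2$ for $y\in\supp\chi$ and $\zeta$ in the larger cone.

\smallskip\noindent\emph{Step 4: the symbol.} Let $\phi$ be a smooth, compactly supported cutoff in the larger cone, vanishing near $0$, such that $\phi(\zeta/\Lambda)=1$ at the frequencies of $f$. The left side of \eqref{eq:target} equals $\langle f,\mathcal Af\rangle$, where $\mathcal A$ acts, for each fixed $y'$, as the pseudodifferential operator in $y''$ with symbol
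\[
\mathsf a(y,\zeta)=\chi(y)\,\phi(\zeta/\Lambda)\,\EE\Bigl[\chi(h_1(y))\,|\det Dh_1(y)|^{1/2}\,e^{\ii\varpi\langle\zeta,B\rangle}\Bigr].
\]
As $|\varpi|\le\Gamma/\Lambda$, each derivative in $y''$ costs $O(\Gamma)$ and each derivative in $\zeta$ costs $O(\Gamma/\Lambda)$. In the variables $\Lambda^{1/2}y''$ and $\Lambda^{-1/2}\zeta$, all derivatives of positive order are thus $O(\Gamma\Lambda^{-1/2})=O(\Lambda^{-1/4})$. The Calder\'on--Vaillancourt theorem \cite{CV} bounds the $L^2$ norm of a pseudodifferential operator by the suprema of its symbol and of finitely many derivatives. Since $h_1=\mathrm{id}+O(\Gamma/\Lambda)$ in $C^1$, we get
\[
\|\mathcal A\|\le C\sup\bigl|\EE\,e^{\ii\varpi\langle\zeta,B\rangle}\bigr|+C\Lambda^{-1/4},
\]
where the supremum is over the support of $\chi(y)\phi(\zeta/\Lambda)$.

\smallskip\noindent\emph{Step 5: the sum-product estimate.} Fix such $(y,\zeta)$. Let $B_0$ be $B$ with the inner variables set to $0$. Replacing $B$ by $B_0$ changes the phase by $O(\Gamma\Lambda^{-a})=O(\Lambda^{-a/2})$. With $x_k=(v_k-v_k')/\rho_k\in[-1,1]$, the new phase is
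\[
\omega\prod_{k\text{ inner}}x_k,\qquad\text{where}\quad\omega=\frac\Gamma\Lambda\,\langle\zeta,B_0\rangle\prod_{k\text{ outer}}x_k
\]
depends only on the outer variables. By Lemma~\ref{lem:slice}, $\PP(x_k\in J)\le4|J|^\beta$ for $|J|\ge\Lambda^{-a}$ if $k$ is inner, and for $|J|\ge\Lambda^{-b}$ if $k$ is outer.

Put $b'=\min(b,a/(8M))$. Outside an event of probability $O(\Lambda^{-b'\beta})$, all outer $|x_k|$ are at least $\Lambda^{-b'}$, and then $c'\Lambda^{a/8}\le|\omega|\le C\Lambda^{a/2}$. Since $k_0\beta>1$, Theorem~\ref{thm:OSS} applies conditionally on the outer variables. We obtain
\[
\bigl|\EE\,e^{\ii\varpi\langle\zeta,B\rangle}\bigr|=O\bigl(\Lambda^{-a/2}+\Lambda^{-b'\beta}+\Lambda^{-\varepsilon_0a/8}\bigr),
\]
which proves \eqref{eq:target}.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:L2} and~\ref{prop:cantor}}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
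Take $n_1=n(G)+M\lceil2D/\varepsilon\rceil$, or $n_1=n(G)$ if $D''=0$. Fix $\chi$. Then take the neighbourhood of $y_0$ and the cube so small that all trajectories stay where $\chi=1$.

Each block acts on $y'$ through a random element of $G$ close to the identity. By \eqref{eq:proj}, the image of this element in $\g/[\g,\g]$ is $\sum_j\bigl(\sum_{k:\,i_k=j}u_k\bigr)\bar Y^j$. The inner sums are independent and have bounded densities by (a), and the $\bar Y^j$ span $\g/[\g,\g]$. So Lemma~\ref{lem:nil} applies. Since the orbit maps are submersions, the $y'$-marginal of the position after $n(G)$ blocks is bounded in $L^2$, uniformly in the starting point. Probability measures on $\R^{D''}$ form a bounded subset of $H^{-D}$. Hence the law of the position is bounded in $\Hc^{-D}$. This finishes the case $D''=0$.

Near $y_0$ our maps send leaves $\{y'=\mathrm{const}\}$ to leaves. By the chain rule and duality, $\Tc$ is therefore bounded on $\Hc^{-2D}$. Interpolating with Lemma~\ref{lem:leaf} shows that $\Tc:\Hc^{s-\varepsilon/2}\to\Hc^s$ is bounded for $-D\le s\le0$. After $\lceil2D/\varepsilon\rceil$ stages, the law is bounded in $L^2$.

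Finally, $\Psi^{-1}$ is a composition of the same kind, with the fields $-V_k$ in reverse order. Property ($*$) does not refer to the order of the indices, so the same proof applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cantor}]
We may assume that the $\nu^j$ have bounded support. Take $m\ge1/\beta_0$ and $\kappa^j=(\nu^j)^{\otimes m}$, which satisfies (b). By analyticity, $\Dc_r$ has rank $d$ on a dense set. It has constant rank near $y_0$, so $D'=0$ and $G$ is trivial. The proof above used (a) only to treat $G$, and so applies unchanged.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}: necessity of the conditions}\label{sec:sharp}

Sufficiency is contained in Theorem~\ref{thm:main}.

\subsection{Laws that are not spread out}

Suppose that $\mu^j$ is not spread out, and let $\mathcal N\ni0$ be a Lebesgue null set carrying all its convolution powers. Take $d=1$, unit rates, a constant $Q$, $F^j\equiv1$, and $F^i\equiv0$ for $i\ne j$. Both bracket conditions hold everywhere. From $(x,0,i)$ we have $X_t-\tau_t\one_{I_t=j}\in x+\mathcal N$ almost surely.

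Suppose that a measure lies below $R((x,0,i),\cdot)$, or below $P_T((x,0,i),\cdot)$, for all $x$ in an interval. Its image $\nu$ under $(x',s,i')\mapsto x'-s\one_{i'=j}$ is then carried by $x+\mathcal N$ for all these $x$. But $\int\nu(x+\mathcal N)\,dx=0$ by Fubini's theorem, so $\nu=0$.

\subsection{Singular laws and continuous rates}

Let $\mu$ be singular. On $\R^2$, alternate between $F^1=(1,0)$ and $F^2=(0,2+\sin x_1)$. Both bracket conditions hold at the origin. We use the rates
\[
\lambda^1(x)=\ell^1(x_1,x_2),\qquad\lambda^2(x)=(2+\sin x_1)\,\ell^2(x_2,x_1),
\]
where $\ell=(\ell^1,\ell^2)$ ranges over pairs of bounded continuous functions with positive infimum. With the uniform norm, these pairs form a Baire space. Start at the origin in state $1$ with age $0$. Let $i_n$ be the $n$-th state visited, and $c_n$ the value at time $T_n$ of the coordinate which has just moved. Then $c_{-1}=c_0=0$ and
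\[
\int_{c_{n-2}}^{c_n}\ell^{i_n}(u,c_{n-1})\,du=H_n .
\]
At any time, one coordinate of $X$ equals some $c_n$. So it suffices to find $\ell$ for which every $c_n$ has a singular law.

Let $\mathcal O_{n,\varepsilon}$ be the set of $\ell$ for which there is a compact set $C\subset(0,\infty)^n$ with $\mu^{\otimes n}(C)>1-\varepsilon$ such that, viewing the $c_j$ as functions of $(H_1,\dots,H_n)$,
\begin{itemize}
\item $c_1(C)\cup\dots\cup c_n(C)$ has Lebesgue measure less than $\varepsilon$;
\item $c_n(C)$ is disjoint from $c_j(C)$ for $0\le j<n$;
\item $c_n(h)\ne c_n(h')$ whenever $h,h'\in C$ and $|h-h'|\ge\varepsilon$.
\end{itemize}
This set is open by compactness. We show by induction on $n$ that it is dense. Any $\ell$ in the intersection of all $\mathcal O_{n,1/k}$ will then do.

By induction and Baire's theorem, it is enough to approximate an $\ell$ that belongs to every $\mathcal O_{n-1,1/k}$. Intersecting suitable corresponding compact sets gives a compact $C'$ of measure greater than $1-\varepsilon/2$ with three properties: the sets $c_j(C')$, $j<n$, are null; $c_{n-1}$ is injective on $C'$; and $A=c_{n-1}(C')$ is disjoint from $c_j(C')$ for $0\le j\le n-2$. For $n=1$, take $C'$ to be a point and $A=\{0\}$. On $C'$ we can write $c_{n-2}=\alpha(c_{n-1})$, with $\alpha$ continuous on $A$.

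Split the compact null set $A$ into finitely many disjoint compact pieces $A_l$ of small diameter, whose preimages in $C'$ have diameter less than $\varepsilon$, and pick $v_l\in A_l$. Choose a compact null set $C''\subset(0,\infty)$ with $\mu(C'')>1-\varepsilon/2$, and a continuous bump $\phi$ of integral $1$ supported in $(0,\min C''/(2\sup\ell^{i_n}))$. Neither depends on the pieces. Given small $t_l>0$, replace $\ell^{i_n}(u,v)$, for $v\in A_l$ and $u$ in a large compact interval, by
\[
\ell^{i_n}(u,v_l)+\phi(u-\alpha(v))\Bigl(\int_{\alpha(v_l)}^{\alpha(v)}\ell^{i_n}(u',v_l)\,du'-t_l\Bigr).
\]
The change is uniformly small if the pieces and the $t_l$ are small. By Tietze's theorem, it extends to a perturbation of the same size which vanishes on $\R\times c_j(C')$ for $0\le j\le n-2$. So $c_1,\dots,c_{n-1}$ are unchanged on $C'$. On $C'\times C''$ we now have
\[
c_n=g_l(H_n+t_l)\quad\text{when }c_{n-1}\in A_l,
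\]
where $g_l$ is the inverse of the $C^1$ diffeomorphism $c\mapsto\int_{\alpha(v_l)}^c\ell^{i_n}(u,v_l)\,du$, formed with the original rate.

The sets $g_l(C''+t_l)$ are null. For any null set $\mathcal N$, Fubini's theorem gives $\mu\{h:g_l(h+t)\in\mathcal N\}=0$ for almost every $t$. We may thus choose the $t_l$ one after the other, and then shrink $C''$ slightly, so that the sets $g_l(C''+t_l)$ are disjoint from each other and from all $c_j(C')$, $j<n$. The set $C=C'\times C''$ shows that the perturbed pair lies in $\mathcal O_{n,\varepsilon}$. \qed

\section{Proof of Corollary~\ref{cor}: the invariant probability measure}\label{sec:ac}

A petite open neighbourhood of an accessible point implies that there is at most one invariant probability measure \cite[Theorem 1(1)]{HS}. Under the hypotheses of point 2, the semigroup is Feller and has a Lyapunov function \cite[Propositions 5 and 7]{HS}, and a small neighbourhood of an accessible point then gives the stated convergence \cite[Theorem 1(2)]{HS}. Theorem~\ref{thm:main} supplies these neighbourhoods, so only absolute continuity remains.

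\begin{lemma}\label{lem:ac}
For every system and every $t>0$, $\nu\ll\mathbf L$ implies $\nu P_t\ll\mathbf L$.
\end{lemma}

\begin{proof}
Call a map \emph{null-preserving} if preimages of Lebesgue null sets are null. For $h>0$, let $J^j_h(x,u)=(\varphi^j_S(x),u+S)$, where $S$ solves \eqref{eq:clock} for state $j$ and right-hand side $h$. This map sends the place and time of a switch to those of the next one.

Countably many charts $(y,v)\mapsto(\varphi^j_v(y),u_0+v)$, with $v>0$ and $u_0\in\mathbb Q$, cover $\R^{d+1}$. In such a chart, $J^j_h$ reads $(y,v)\mapsto(y,v')$, where $\int_v^{v'}\lambda^j(\varphi^j_u(y))\,du=h$. For fixed $y$, the map $v\mapsto v'$ is $C^1$ with positive derivative. By Fubini's theorem, $J^j_h$ is null-preserving.

Now fix the number $n\ge0$ of switches before time $t$, the states visited, and the values $H_k=h_k$. Then $(X_t,\tau_t)$ is obtained from $(X_0,\tau_0)$ by applying $(x,s)\mapsto(\varphi^{I_0}_{-s}(x),-s)$, then $n$ maps $J^j_h$, and finally $(x,u)\mapsto(\varphi^{I_t}_{t-u}(x),t-u)$. All these maps are null-preserving. For any starting point and any given sequence of states, the law of $(H_k)_{k\le n}$ is absolutely continuous with respect to the corresponding product of the $\mu^j$. By Fubini's theorem again, $\mathbf L(A)=0$ implies $P_t(z,A)=0$ for $\mathbf L$-almost every $z$.
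\end{proof}

Let $\pi$ be invariant, and take $U$, $O$ and $c$ from point 1 of Theorem~\ref{thm:main}. Accessibility and right-continuity of the paths give $R(z,U)>0$ for all $z$, so $\pi(U)=\pi R(U)>0$. Then $\pi=\pi R$ dominates $c\,\pi(U)\mathbf L$ on $O\times\{i\}$, and $\pi^{\rm ac}\ne0$. By Lemma~\ref{lem:ac}, $\pi^{\rm ac}P_t$ is absolutely continuous. It is dominated by $\pi$, hence by $\pi^{\rm ac}$. The two measures have the same mass, so $\pi^{\rm ac}$ is invariant. By uniqueness, $\pi=\pi^{\rm ac}$. \qed

\end{document}
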